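# Existence and nonexistence of gravitating monopoles and black holes in the Einstein-Born-Infeld-Higgs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $SU(2)$ Einstein-Born-Infeld-Higgs model, with the full symmetrized trace Lagrangian, has regular monopoles and non-Abelian black holes for every Higgs mass, provided the gravitational coupling satisfies $\alpha^2\le 1/2$ and the Born-Infeld parameter satisfies $\beta\ge2$. No larger $\alpha$ admits monopoles for every Higgs mass. For a light Higgs field we obtain solutions up to $\alpha=1.15$. We also prove that all static spherically symmetric non-Abelian solutions, excited ones included, have bounded $\alpha$ and bounded horizon radius. The results include the Einstein-Yang-Mills-Higgs limit.

## 1. Introduction

Gravitating monopoles, and black holes inside them, were found numerically in the Einstein-Yang-Mills-Higgs (EYMH) model in [1–4]. They occupy a bounded region of the $(\alpha,r_h)$ plane, where $\alpha$ measures the strength of gravity and $r_h$ is the horizon radius. The largest coupling $\alpha_{\max}$ falls from $1.403$ to $1/\sqrt2$ as the Higgs mass grows [3,5,6]. Existence has been proved in two limits. Breitenlohner, Forgács and Maison [5] treated infinite Higgs mass, where the Higgs field is frozen and the origin is a conical singularity. Oliynyk [7] treated zero Higgs mass and sufficiently small $\alpha$ by perturbing the flat solution. Van Nieuwenhuizen, Wilkinson and Perry [8] had proposed minimizing the mass. However, that functional is bounded below only when horizons are excluded [6], and a minimizing sequence may develop one.

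Non-Abelian Born-Infeld monopoles were constructed numerically in [9]. Tripathy [10] coupled them to gravity, keeping the first correction in $1/\beta^2$ to Tseytlin's symmetrized trace action [11]. He found monopoles, black holes and a critical $\alpha$ numerically, and asked for an existence proof at finite values of the parameters. The ordinary trace was studied in [12]. Dyadichev and Gal'tsov summed the symmetrized trace in closed form [13] and studied numerically the collapse of flat monopoles at small $\beta$ [14]. We know of no existence proof for the gravitating solutions at finite $\beta$. Even in the EYMH model, we know of none at finite nonzero Higgs mass, and of no proof that $\alpha_{\max}$ is finite when the Higgs field is dynamical.

Here we give these proofs for the unexpanded Einstein-Born-Infeld-Higgs (EBIH) action, with either trace, and for its EYMH limit. Section 2 describes the model. Section 3 states and proves the existence and nonexistence theorems, and Section 4 concludes.

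## 2. The Model

We use the action and units of [10]:
$$\int d^4x\sqrt{-\det g_{\mu\nu}}\Big[\frac{\mathcal R}{16\pi G}+L_{BI}-\frac12D_\mu\phi^aD^\mu\phi^a-\frac{e^2g^2}{4}(\phi^a\phi^a-v^2)^2\Big].$$
Lengths are measured in units of $1/ev$, and $\alpha^2=4\pi Gv^2>0$. The Higgs field is $\phi^a=vH(r)\hat x^a$, the gauge field has the 't Hooft-Polyakov form with profile $W(r)$, and
$$ds^2=-A^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=n^2=1-\frac{2m}{r}.$$
The tangential and radial magnetic fields are
$$B=-\frac{nW'}{r},\qquad V=\frac{1-W^2}{r^2}.$$

The gauge energy density is $\varepsilon(B,V)=\beta^2\varepsilon_1(B/\beta,V/\beta)$. With $Q=V^2u^2+B^2(1-u^2)$, the closed form of [13] reads
$$\varepsilon_1=\sqrt{1+V^2}-1+\int_0^1\frac{B^2\,du}{\sqrt{1+Q}}=\int_0^1h(Q)\,du-1,\qquad h(Q)=\frac{1+2Q}{\sqrt{1+Q}}.\tag{1}$$
The second form follows by integrating $\partial_u(u\sqrt{1+Q})$. Expanding to fourth order in the fields gives the Lagrangian used in [10].

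The ordinary trace has $\varepsilon_1=\sqrt{1+V^2+2B^2}-1$. The EYMH model is $\beta=\infty$, with $\varepsilon=B^2+V^2/2$. Everything below applies to all three cases. Put
$$D=\tfrac12\partial_B\varepsilon,\qquad E=\partial_V\varepsilon,\qquad \varepsilon_0(V)=\varepsilon(0,V).$$

**Lemma 1.** *The function $\varepsilon$ is smooth and even in each argument. For $B,V\ge0$:*

*(a) $\partial_BD>0$, $E$ is nonincreasing in $B$ and positive for $V>0$, and*
$$0\le D\le B,\qquad E\le\varepsilon_0'\le V,\qquad BD\le\varepsilon-\varepsilon_0\le B^2,\qquad \varepsilon\le2BD+VE\le2\varepsilon .$$

*(b) $f(V):=D(V,V)=E(V,V)$ is increasing. If $s=B/V\le1$, then*
$$sf(V)\le D\le f(V)\min\{(4+s)/5,\ 3\sqrt s\}.$$

*(c) If $\beta<\infty$, then $D$ increases to a constant $D_\infty$ and $E\to0$ as $B\to\infty$, uniformly for bounded $V$.*

*Proof.* The case $\beta=\infty$ is immediate, so let $\beta=1$. In (1), $h'$ is positive and decreasing, $h'(0)=3/2$, and $\sqrt Q\,h'(Q)$ increases to $1$. Moreover
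$$D=B\int_0^1(1-u^2)h'(Q)\,du,\qquad E=2V\int_0^1u^2h'(Q)\,du .$$
These facts give (c), the formula $f=\frac23Vh'(V^2)$, and all of (a) except $\partial_BD>0$.

For $s\le1$ they give $h'(V^2)\le h'(Q)\le h'(V^2)V/\sqrt Q$. Now $B/\sqrt Q\le1-(1-s)u^2$ by convexity in $u^2$, and also $B/\sqrt Q\le\min(1,s/u)\le\sqrt{s/u}$. Integration gives (b).

The substitution $u^2=(1+B^2)/(x+B^2)$ turns the first integral in (1) into $\int_1^\infty B^2dx/[2(x+B^2)\sqrt{x+V^2}]$. Hence
$$\partial_BD=-\int_1^\infty\sqrt{\frac{x}{x+V^2}}\;\partial_x\frac{x^{3/2}}{(x+B^2)^2}\,dx,$$
which is positive after integration by parts.

For the ordinary trace, take $h=\sqrt{1+3Q}$ and replace $du$ by the unit mass at $u^2=1/3$. The same arguments apply, and $\partial_BD>0$ is explicit. ∎

Define
$$U=\tfrac14g^2r^2(1-H^2)^2,\qquad P=r^2\varepsilon_0(V)+W^2H^2+U,$$
$$\rho=r^2\varepsilon+\tfrac12r^2NH'^2+W^2H^2+U,\qquad T=2r^2BD+r^2NH'^2,\qquad \Pi=T-\rho .$$
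Thus $\rho/r^2$ is the energy density and $\Pi/r^2$ is the radial pressure. Lemma 1 gives $\Pi\ge-P$ and $T\le2(\rho-P)$. With $S=Arn$, the field equations are
$$m'=\alpha^2\rho,\qquad A'/A=\alpha^2T/(rN),\tag{2}$$
$$(SD)'=AW(E-H^2),\qquad (Ar^2NH')'=AH\,[2W^2-g^2r^2(1-H^2)].\tag{3}$$

Following [5,15], let a dot denote $d/d\tau=rn\,d/dr$, and put $\kappa=\dot S/S$. Then $\dot W=-r^2B$, $\dot V=2WB-2nV$, and
$$\dot D+\kappa D=W(E-H^2),\qquad \ddot H+\kappa\dot H=H[2W^2-g^2r^2(1-H^2)],\tag{4}$$
$$2\kappa n=1+N+2\alpha^2\Pi,\qquad \dot n=\tfrac12(1-N)-\alpha^2\rho=n(\kappa-n)-\alpha^2T.\tag{5}$$
Differentiating $\Pi$, and then the first equation of (5), gives
$$\dot\Pi=-(\kappa-n)T+2nr^2(BD+VE-\varepsilon)-n\dot H^2-2nU,\tag{6}$$
$$\dot\kappa=1-\kappa^2-\alpha^2\big[r^2(4\varepsilon-6BD-2VE)+2W^2H^2+4U\big].\tag{7}$$

These identities hold for any function $\varepsilon$. By Lemma 1(a), $z=\kappa+n$ obeys the Riccati inequality used in [15]:
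$$\dot z\le1-\kappa^2+\kappa n-n^2\le1-z^2/4 .\tag{8}$$
So if $\tau$ ranges over the whole real line, then $|z|\le2$, since otherwise $z$ blows up at finite $\tau$.

For the Abelian configuration $W=0$, $H=1$, the functions $P$ and $E$ become
$$P_A=\frac1{r^2+\sqrt{r^4+\beta^{-2}}},\qquad E_A=\frac1{\sqrt{r^4+\beta^{-2}}}\le2P_A,\qquad P_A'=-2rE_AP_A .$$
Write $y=2\alpha^2P_A$. If $\alpha^2\beta>1/2$, then $y=1$ at the extremal radius $r_e$, where
$$r_e^2=\alpha^2-\frac1{4\alpha^2\beta^2},\qquad \frac1{E_A(r_e)}=\alpha^2+\frac1{4\alpha^2\beta^2}.\tag{9}$$
Otherwise we set $r_e=0$. The least Abelian mass with horizon radius at least $r_h$ is
$$M_A=\min_{r\ge r_h}\Big(\frac r2+\alpha^2\int_r^\infty P_A\Big).$$
The minimum is attained at $\max(r_h,r_e)$.

## 3. Solutions

By a *solution* we mean a smooth solution of (2) and (3) on $(r_h,\infty)$ with $N>0$, $W\not\equiv0$, finite mass $M=m(\infty)$, and $(W,H,A)\to(0,1,1)$ at infinity. It must be of one of two kinds.

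- A *monopole* has $r_h=0$, $A(0)>0$ and
$$H=ar+O(r^3),\qquad W=1-br^2+O(r^4),\qquad N=1-cr^2+O(r^4).\tag{10}$$
- A *black hole* has $r_h>0$, fields that are $C^1$ up to $r_h$, $A(r_h)>0$, and $N(r_h)=0<N'(r_h)$.

A *trial configuration* is a piecewise Lipschitz map $(W,H):[r_h,\infty)\to[0,1]^2$ with $W$ nonincreasing, $H$ nondecreasing, $P$ bounded, and $(W,H)=(0,1)$ for large $r$. Finitely many jumps are allowed. Its mass $M_0$ is found by integrating $m'=\alpha^2\rho$ from $m(r_h)=r_h/2$, with $N$ replaced by $N_+=\max(N,0)$. At a jump, $m$ is reset to $\max(m,r/2)$.

**Theorem 1.** *Let $0<\beta\le\infty$, $g\ge0$, $r_h\ge0$ and $\gamma=2g^2M_A^2$. Suppose there is a trial configuration for which either*

*(i) $\alpha^2\le1/2$ and $M_0<M_A$, or*

*(ii) $\gamma<\min(1,\alpha^{-2})$ and $M_0<(1-\gamma)^2M_A$.*

*Then there is a solution with this $r_h$. It has $M\le M_0$, $W,H>0$ and $W'\le0\le H'$.*

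**Theorem 2.** *Let $2\le\beta\le\infty$. A solution exists in each of the following cases.*

*(a) $\alpha^2\le1/2$, any $g\ge0$, and $0\le r_h<r_*$, where $r_*(\alpha,\beta)>r_e$.*

*(b) $\alpha\le1.15$, and all sufficiently small $g\ge0$ and $r_h\ge0$.*

*(c) $\alpha=1$, $\beta\ge3$, $0\le r_h\le0.3$, and all sufficiently small $g\ge0$.*

Case (c) includes the parameters of the black hole plotted in [10]. The next theorem assumes nothing about nodes or monotonicity.

**Theorem 3.** *(a) If $\alpha^2\beta\ge5/2$, every solution has $\alpha<13$.*

*(b) Every solution has $r_h<\max(4,2\alpha)$.*

*(c) If $\beta\ge1$ and $g>3$, every monopole has $2\alpha^2<[1-(3/g)^{2/3}]^{-1}$.*

Sections 3.1–3.3 prove Theorem 1, Section 3.4 proves Theorem 2, and Section 3.5 proves Theorem 3. From now on $c$ and $C$ denote positive constants.

### 3.1 Minimizing the mass

We minimize the functional of [8] over monotone profiles, after regularizing it in two ways. For small $\delta>0$, replace $\varepsilon$ by
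$$\varepsilon+\delta\big[(1+B^2)^{2/3}-1\big].$$
In $\rho$, replace $N$ by a smooth nondecreasing function $\chi(N)\ge\delta/2$ that is constant for $N\le0$ and equals $N$ for $N\ge\delta$.

Work on $[r_\delta,R]=[r_h+\delta,1/\delta]$ with absolutely continuous monotone pairs, valued in $[0,1]^2$, that satisfy $W(R)=0$ and $H(R)=1$. Solve $m'=\alpha^2\rho$ from $m(r_\delta)=r_\delta/2$, and minimize $m(R)$. Since $\rho$ is nonincreasing in $m$, this equation obeys the comparison principle, and differences of initial values do not grow.

**Upper bound.** The infimum is at most $M_0+o(1)$ as $\delta\to0$. Away from jumps, the regularization changes the $\rho$ of a trial configuration by $O(\delta)$ on a bounded interval. Replace each jump by a linear interpolation over a length $\sqrt\delta$. In such a layer $m'\le C$ wherever $N\le\delta$. The layer therefore ends with $m\le\max(m_{\rm initial},r/2)+C\sqrt\delta$.

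**Existence of a minimizer.** Along a minimizing sequence, $W'$ is bounded in $L^{4/3}$ and $H'$ in $L^2$. On a subsequence the profiles converge uniformly, their derivatives weakly, and the monotone functions $m$ pointwise.

Since $\rho$ is nonnegative, continuous and convex in $(W',H')$, its integral over any interval is lower semicontinuous under this convergence [16]. The limit $m$ is thus a supersolution of the mass equation for the limit profiles. By comparison, these profiles minimize.

**The constraints are inactive.** We may allow $W>1$. We may also allow $H<0$, if $P$ is evaluated at $\max(H,0)$. Indeed, truncating back to $[0,1]$ never increases $\rho$.

The first variation of $m(R)$ is $\alpha^2\int A\,\Delta\rho\,dr$, where $\Delta\rho$ is the variation at fixed $m$ and
$$A(r)=\exp\Big(-\int_r^R\frac{2\alpha^2}{\tilde r}\,\partial_N\rho\;d\tilde r\Big)$$
is positive and nondecreasing. Vary $-W'\ge0$ and $H'\ge0$, keeping the values at $R$ fixed. This gives
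$$Ar\sqrt\chi\,D=\max(p,0),\qquad Ar^2\chi H'=\max(Y,0),$$
where $p$ and $Y$ are the integrals from $r_\delta$ of the two right-hand sides of (3).

Consider a maximal interval on which $p<0$. There $W$ is a positive constant, so $E-H^2=\varepsilon_0'(V)-H^2$ is nonincreasing. It takes negative values arbitrarily near the left end, so it stays negative. The interval therefore reaches $R$, contradicting $W(R)=0$.

Similarly, on a maximal interval where $Y<0$, $H$ is a positive constant and $2W^2/r^2-g^2(1-H^2)$ is nonincreasing and negative. That interval also reaches $R$. Then $H=1$ on it and the expression is nonnegative, a contradiction.

Hence the minimizer solves (2) and (3), with the regularized $\varepsilon$, wherever $N>\delta$.

**The limit $\delta\to0$.** Along a sequence, the mass functions converge to a nondecreasing right-continuous function $m\le M_0$ at its points of continuity. Put
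$$r_0=\sup\big(\{r_h\}\cup\{r>r_h:2m(r)\ge r\}\big).$$
Then $2m(r_0+)=r_0$. On each compact subset of $(r_0,\infty)$ the minimizers satisfy $N\ge c$.

For finite $\beta$ the energy grows only linearly in $W'$, so $W$ could develop a jump in the limit. The next lemma excludes this.

**Lemma 2.** *On compact subintervals of $(r_0,\infty)$, $W'$ and $H'$ are bounded uniformly in $\delta$.*

*Proof.* Enlarge the interval by a margin on each side. Since $Y\le2rA$, we have $0\le\dot H\le2/n$. Since $\int|W'|\le1$, each margin contains a point with $B<L$ once the constant $L$ is large. For $\beta=\infty$, integrate (3) from the left such point. As $A$ is nondecreasing, this bounds $D\ge B$.

Let $\beta<\infty$ and put $\Sigma=\kappa D+WH^2$, so that $\dot D=WE-\Sigma$. By (7),
$$\dot\Sigma\le D\big[1-2\kappa^2-\alpha^2r^2(4\varepsilon-6BD-2VE)\big]+C|\kappa|+C .$$
By Lemma 1(c), the unregularized part of $4\varepsilon-6BD-2VE$ is asymptotic to $2D_\infty B$. The regularization contributes $4\delta[(1+B^2)^{-1/3}-1]\ge-4\delta$. We may therefore fix $L$ so that $\dot\Sigma\le-1$ whenever $B\ge L$.

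By Lemma 1(c), choose $D_1<D_2<D_\infty$ so that, for small $\delta$,

- $D\ge D_1$ implies $B\ge L$;
- $D\ge D_2$ implies $E^2<2(D_2-D_1)$.

Each margin contains a point where $D<D_1$. Suppose $D$ reaches $D_2$ between these two points, first at $\tau_2$. Then $\dot D(\tau_2)\ge0$, so $\Sigma(\tau_2)\le E(\tau_2)$. As long as $D\ge D_1$ afterwards,
$$\dot D\ge-\Sigma\ge\tau-\tau_2-E(\tau_2).$$
Hence $D\ge D_2-\frac12E(\tau_2)^2>D_1$, and $D$ never returns to $D_1$. This is a contradiction. So $D<D_2$, which bounds $B$. ∎

A subsequence therefore converges smoothly on $(r_0,\infty)$ to a solution of the original equations, with $M\le M_0$.

For large $r$ the minimizers obey $(1-H)^2\le r^{-1}\int r^2H'^2\le C/r$. So $H\to1$, and finite mass then forces $W\to0$. Since $T\le2\rho$, we can normalize $A(\infty)=1$.

If $W\equiv0$, then $M\ge M_A$, which is excluded. Uniqueness for (3), regarded as linear equations in $W$ and in $H$, now gives $W,H>0$.

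It remains to examine the end $r_0$. A subscript $0$ on $W,H,V,P$ denotes the limit there. By monotonicity, $W_0>0$.

### 3.2 Monopoles

Suppose $r_0=0$. Then $\tau$ covers the real line, so $-3\le\kappa\le2-n$. We derive (10) in four steps. All statements refer to $\tau\to-\infty$.

**The limiting values.** The ratio $q=\dot H/H\ge0$ obeys
$$\dot q=2W^2-g^2r^2(1-H^2)-\kappa q-q^2 .\tag{11}$$
It stays between two positive constants, since otherwise it would become negative or infinite at an earlier $\tau$. So $H$ and $\dot H$ decay exponentially.

Suppose $W_0<1$. For $\beta=\infty$ the mass would be infinite. For $\beta<\infty$ we would have $V\to\infty$, with $s=B/V=|\dot W|/(1-W^2)$ integrable in $\tau$. By Lemma 1, $D\le3D_\infty\sqrt s$, and $E\ge f(1)$ wherever $s\le1$. Integrate the first equation of (4) against a fixed bump function translated to $-\infty$. This gives $0\ge W_0f(1)$, which is false. Hence $W_0=1$.

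**The metric.** The function $Z=(1-W^2)D$ obeys
$$\dot Z=-\kappa Z+Wr^2(2BD+VE-VH^2).\tag{12}$$
For $\beta<\infty$ we have $Z\le D_\infty(1-W^2)$. For $\beta=\infty$, the bound $2B^2+V^2-V\ge\sqrt7BV-2$ gives $\dot Z\ge Z/2-2r^2$. In both cases $Z\to0$, and the decay is exponential if that of $r$ and $1-W$ is.

By (12) and $\varepsilon\le2BD+VE$, the same statements hold for $\int_\tau^{\tau+1}\rho$. The equation $\dot n=\frac12(1-n^2)-\alpha^2\rho$ now forces $n\to1$, since otherwise $n$ would be negative at an earlier $\tau$. In particular $r=e^{(1+o(1))\tau}$.

**The magnetic field is bounded.** Let $\eta(\tau)$ be $C$ times the supremum of $(1-n)+(1-W)+H^2$ over $(-\infty,\tau]$, with $C$ large. We claim that $D\ge(1-\eta)f(V)$ wherever $V\ge1$.

Suppose this fails at $\tau_1$, and put $\eta_1=\eta(\tau_1)$. At any $\tau\le\tau_1$ where $V\ge1$ and $D<(1-\eta_1)f(V)$, Lemma 1 gives $s<1-\eta_1$ and $E\ge f(V)$. Hence
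$$\dot V=2V(Ws-n)<0,\qquad \dot D\ge f(V)\big[W-(2-n)(1-\eta_1)\big]-H^2\ge\tfrac12f(1)\eta_1 .$$
The two conditions therefore persist for all earlier $\tau$, and $D$ becomes negative. This proves the claim.

Lemma 1(b) now gives $s\ge1-5\eta$, so
$$(\ln V)^{\displaystyle\cdot}\ge-12\eta\quad\text{wherever }V\ge1 .\tag{13}$$
As $\eta\to0$, it follows that $V\le e^{o(|\tau|)}$. So $1-W$ decays exponentially. By the previous step, so does $1-N\le2\alpha^2\int_{-\infty}^\tau\rho$. Thus $\eta$ is integrable, and (13) shows that $V$ is bounded, say $V\le\bar V$.

From (5), $\Pi\ge-P$ and $\kappa\le2-n$, we get $\kappa=1+O(e^{c\tau})$. Choose a finite $\bar D$, below $D_\infty$ if $\beta<\infty$, such that $D\ge\bar D$ implies $E\le D/2$ and $B\ge2\bar V+1$. Where $D\ge\bar D$ we have $\dot D<0$ and $\dot V\ge1$. This would persist for all earlier $\tau$ and make $V$ negative. So $D<\bar D$, and $B$ is bounded.

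**The expansions.** Equation (11) reads $\dot q=-(q+2)(q-1)+O(e^{c\tau})$. So $q-1$ decays exponentially and $H/r$ has a positive limit. Consequently $\rho=O(r^2)$, and $n$, $\kappa$ and $q$ are all $1+O(r^2)$.

The bounded function $d=D-f(V)$ obeys
$$\dot d=-d-(f-E)-2f'(V)(B-V)+O(r^2).$$
By Lemma 1, the three terms on the right have the same sign. Hence $|d|^{\displaystyle\cdot}\le-|d|+O(r^2)$. It follows that $d$, $B-V$ and $\dot V$ are $O(r^2)$.

This gives (10), and (2) gives $A(0)>0$. The solution is a monopole.

### 3.3 Black holes

Suppose $r_0>0$. We show that $r_0$ is a nondegenerate horizon and that $r_0=r_h$. In particular, this case cannot occur when $r_h=0$.

By (3), $SD$ and $S\dot H$ have limits at $r_0$. We have $SD\le N|W'|$, $S\dot H\le r^2NH'$ and $N\le1-r_0/r$. Since $W'$ and $H'$ are integrable, both limits vanish. As $H>0$ and $\dot H\ge0$, equation (3) gives
$$g^2r_0^2(1-H_0^2)\le2W_0^2 .\tag{14}$$

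**There is no infinite throat.** Suppose $\tau\to-\infty$ at $r_0$. Then $\kappa$ is bounded, so (5) and $\Pi\ge-P$ give $2\alpha^2P_0\ge1$. The functions $\dot H$, $B$ and $D$ are integrable in $\tau$. Integrating (4) against translated bump functions gives
$$\varepsilon_0'(V_0)=H_0^2,\qquad H_0\big[2W_0^2-g^2r_0^2(1-H_0^2)\big]=0 .$$

In case (i), use (14) and $\varepsilon_0\le V\varepsilon_0'$, which is strict for $V>0$. We obtain
$$P_0\le(1-W_0^2)H_0^2+W_0^2H_0^2+\tfrac12W_0^2(1-H_0^2)\le\tfrac12(1+H_0^2),$$
with strict inequality if $H_0=1$. Thus $P_0<1$, contradicting $2\alpha^2P_0\ge1$.

In case (ii), $r_0\le2M$ gives $g^2r_0^2/2\le\gamma$. If $H_0=0$, then $W_0=1$ and $2\alpha^2P_0\le\alpha^2\gamma<1$, which is impossible. If $H_0>0$, then $W^2\le W_0^2\le\gamma$ everywhere. Concavity of $\varepsilon_0$ in $V^2$ gives
$$r^2\varepsilon_0(V)\ge(1-W^2)^2P_A\qquad(|W|\le1).\tag{15}$$
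Hence $M\ge(1-\gamma)^2M_A$, which is also impossible.

**The horizon is regular.** We may thus put $\tau=0$ at $r_0$. Since $\ln(rS)\to-\infty$ there, and its derivative $z$ obeys $\dot z\le1$, we have $z\to+\infty$. So $S$ is increasing near $\tau=0$. By (3), $D$ and $\dot H$ are $O(\tau)$, and so is $B$.

By (7), $\ddot S=O(S)$. Therefore $S\sim c\tau$ with $c>0$. Now $n\ge S/r$ and $\dot n\to\frac12(1-2\alpha^2P_0)$, so
$$2\alpha^2P_0<1 .\tag{16}$$
Equation (3) shows that $B/\tau$ and $\dot H/\tau$ converge. Hence $W'$, $H'$ and $A'/A$ have finite limits at $r_0$, and $N'(r_0)>0$.

**The horizon is at $r_h$.** Suppose $r_0>r_h$. Take $r_2$ slightly larger than $r_0$, and let $(\bar W,\bar H)$ be the value of the $\delta$-minimizer at $r_2$. Distinct solutions of the mass equation never meet. So the minimizer maximizes $N(r_2)$ among inner profiles with this end value.

By (16), $2\alpha^2P(r_2,\bar W,\bar H)\le1-c$, uniformly for $r_2$ near $r_0$ and $\delta$ small.

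In case (i), take $H=\bar H$ and $1-W^2=(1-\bar W^2)r^2/r_2^2$ on $[r_\delta,r_2]$. Then $W'$ is bounded, and $P$ is an affine function of $r^2$ with value $\bar H^2\le1$ at $r=0$. Therefore
$$(rN)'\ge c\,r^2/r_2^2-C(N_++\delta).$$

In case (ii), take $(W,H)=(1,0)$ up to a fixed radius slightly below $r_0$. On this part $2\alpha^2P\le\alpha^2\gamma<1$. Then jump to $(\bar W,\bar H)$ as in Section 3.1 and stay there, so that $(rN)'\ge c/2$ after the jump.

Either profile gives a positive lower bound on $N(r_2)$ as $\delta\to0$, and this bound does not depend on $r_2$. That contradicts $N(r_0+)=0$. Theorem 1 is proved. ∎

### 3.4 Range of existence

**Proof of Theorem 2(a).** We use the instability of the Abelian solution, known in the EYMH model from [5,17]. Let $r_h\le r_e$. Take $H\equiv1$, $W=1$ on $[r_h,r_e)$, and $W=\sigma\psi$ beyond $r_e$. Here $\psi\ge0$ is Lipschitz, nonincreasing and of compact support. On the inner part $2m\le r$, because $2\alpha^2\le1$. As $\sigma\to0$,
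$$M_0\le M_A+\alpha^2\sigma^2I+o(\sigma^2),\qquad I=\int_{r_e}^\infty\big[N_A\psi'^2-(E_A-1)\psi^2\big]dr .$$
Here $N_A$ is the extremal Abelian metric function if $r_e>0$. If $r_e=0$ we use the upper bound $N_A=1$. It suffices to find $\psi$ with $I<0$.

If $r_e>0$, then $N_A=E_A(r_e)(r-r_e)^2+O((r-r_e)^3)$, and (9) gives $E_A(r_e)\ge8/5$. Take $\psi=[(r-r_e+\eta)^{-1/2}-1]_+$. As $\eta\to0$,
$$I=\big(1-\tfrac34E_A(r_e)\big)\ln(1/\eta)+O(1)\to-\infty .$$

If $r_e=0$, take $\psi=\operatorname{sech}r$, for which $I=\int_0^\infty(2\operatorname{sech}^2r-E_A)\psi^2$. For $r>0$,
$$\cosh^4r\ge1+2r^2+\tfrac53r^4+\tfrac{34}{45}r^6>1+4r^4 .$$
So $E_A>2\operatorname{sech}^2r$ when $\beta\ge2$. Thus $I<0$, and this survives a cutoff at large $r$.

These trial masses do not depend on $g$. By continuity, $M_0<M_A$ persists when $r_h$ is slightly larger than $r_e$. Theorem 1(i) applies. ∎

**Proof of Theorem 2(b),(c).** By (a), we may assume $\alpha^2\ge1/2$. Let $g=0$ and $r_h\le1/2$. Take the Prasad-Sommerfield profile [18],
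$$W=\frac r{\sinh r},\qquad H=\coth r-\frac1r .$$
The function $t=H(1-W^2)$ increases from $0$ to $1$. The equations $W'=-WH$ and $r^2H'=1-W^2$ give $\rho\le\frac12(1+N_+)t'$.

We have $r(1-H)\le1$. Also $rHW^2\le3/8$, because
$$3\sinh^3r-8r^2(r\cosh r-\sinh r)\ge r^3\Big(3-\tfrac76r^2+\tfrac{157}{5040}r^6\Big)>0 .$$
The omitted Taylor coefficients are positive, and the last step is the arithmetic-geometric mean inequality. Hence $1/r\ge\frac8{11}(1-t)$.

So $m$ is bounded by the solution of
$$d\bar m/dt=\alpha^2\big[1-\tfrac8{11}(1-t)\bar m\big],\qquad \bar m(0)=r_h/2 .$$
The bracket exceeds $1/2$, since $(1-t)\bar m\le r_h/2+\alpha^2/4$. The comparison is therefore valid also where $N<0$. Integrating, and using $e^{-x}\le1-x+x^2/2$,
$$M_0\le\tfrac12r_he^{-4\alpha^2/11}+\alpha F(\alpha),\qquad F=\alpha-\tfrac4{33}\alpha^3+\tfrac8{605}\alpha^5 .$$
On the other hand, $P_A\ge1/(2r^2)-1/(8\beta^2r^6)$ gives
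$$M_A\ge\alpha K(\alpha,\beta),\qquad K=1-\frac{\alpha}{40\beta^2r_e^5}.$$

Both $F$ and $K$ are increasing. For (b), it suffices that
$$F(1)<0.8921<0.94<K(1/\sqrt2,2),\qquad F(1.15)<0.9923<0.9926<K(1,2).$$
For (c), it suffices that $0.15\,e^{-4/11}+F(1)<0.9964<0.9970<K(1,3)$.

Cutting off $W$ and $1-H$ between $R$ and $2R$ changes $M_0$ by $O(1/R)$. Switching on $g$ then adds $O(g^2)$. Theorem 1(ii) applies for small $g$. ∎

### 3.5 The critical values

Consider now an arbitrary solution. Equation (3) excludes a maximum of $|W|$ above $1$, including one at the horizon. So $|W|\le1$. For $g>0$ it gives $|H|\le1$ in the same way.

We need two monotone quantities. The second uses the radial pressure, in the spirit of the no-hair arguments of [19,20].

**Lemma 3.** *Suppose $H\ge H_1>0$ and $E\le H_1^2/2$ on $(r_1,\infty)$. Then $r_1>r_h$. On this interval $J=SDW$ is nonnegative and $S\dot H+4J/H_1$ is nonincreasing.*

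*Proof.* By (4),
$$\dot J=S\big[W^2(E-H^2)-r^2BD\big].\tag{17}$$
So $\dot J\le-\frac12SW^2H^2$ on the interval. The sign of $J$ is that of $-WW'$. If $J$ became negative, $W^2$ would increase from then on, so $J\ge0$.

A monopole has $H(0)=0$, so $r_1>0$. At a horizon $J=0$, so $r_1=r_h$ would force $W\equiv0$. Finally, $(S\dot H)^{\displaystyle\cdot}\le2SW^2H\le-4\dot J/H_1$. ∎

**Lemma 4.** *Suppose $2m\ge ry$ on $(r_1,\infty)$. Then $\Psi=\Pi+P_A$ satisfies $\Psi\ge0$ and $\dot\Psi\le-\kappa\dot H^2$ there. In particular, $2\kappa n\ge1-y+N$.*

*Proof.* By Lemma 1, $BD+VE-\varepsilon\le V\varepsilon_0'-\varepsilon_0$. The right side increases with $V$, and at $V=1/r^2$ it equals $-P_A'/2r$. So (6) gives
$$\dot\Psi\le-(\kappa-n)T-n\dot H^2 .\tag{18}$$
By (5), $2n(\kappa-n)=2m/r-y+2\alpha^2\Psi\ge2\alpha^2\Psi$. Since $\dot A/A=\alpha^2T/n$, it follows that $A\Psi$ is nonincreasing.

As $\Psi\ge-\rho$ and $\rho$ is integrable in $r$, we get $\Psi\ge0$. Then $\kappa\ge n$, and (18) with $T\ge\dot H^2$ gives the bound on $\dot\Psi$. The last statement follows from (5). ∎

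**Proof of Theorem 3(a).** We bound the total rise of $\varphi=\alpha H$, which tends to $\alpha$. The idea that gravity limits static scalar excursions appears in [21].

The hypothesis gives $\beta r_e^2\ge2.4$ and $\alpha/r_e<1.022$. The function $ry$ decreases where $3\beta^2r^4\ge1$, hence for $r\ge r_e/2$.

Assume $\alpha>\sqrt2$, and let $(r_1,\infty)$ be the largest interval of this form on which $\varphi>\sqrt2$. There (15) gives
$$2\alpha^2P\ge y(1-W^2)^2+4W^2\ge\min(y,2).\tag{19}$$
For $r\ge r_e$ we have $E\le E_A\le1/\alpha^2$. So Lemma 3 applies beyond $r_2=\max(r_1,r_e)$, with $H_1=\sqrt2/\alpha$.

If $r_1$ were a horizon, then $N'(r_h)>0$ and (19) would give $r_h>r_e$, contradicting that lemma. Hence $\varphi(r_1)=\sqrt2$. We split $(r_1,\infty)$ into four consecutive intervals, some possibly empty.

*First interval: from $r_1$ to $r_2$.* Put $x=r/r_e$ and $x_1=r_1/r_e$. Since $\min(y,2)\ge2-x$, we have
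$$(ArN)'\le A(1-2\alpha^2P)\le-A(1-x).$$
Integrate from $r_1$ to $r_e$, using $0<N\le1$ and the monotonicity of $A$. This gives $A(r)/A(r_1)\le2x_1/(1-x)^2$. At $r=r_1$ it implies $x_1>1/4$. Since $A'/A\ge r\varphi'^2$,
$$\int_{x_1}^x x\,\varphi_x^2\,dx\le\ln\frac2{(1-x)^2}.$$
Integration against $dx/(2\sqrt{1-x})$ gives $\int_{x_1}^1x\sqrt{1-x}\,\varphi_x^2\,dx\le4+\ln2$. By the Cauchy-Schwarz inequality,
$$(\Delta\varphi)^2\le(4+\ln2)\int_{1/4}^1\frac{dx}{x\sqrt{1-x}}=2(4+\ln2)\ln(2+\sqrt3)<3.52^2 .$$

*Second interval: until $2m\ge r_e$.* Here
$$2m'\ge r(r-2m)\varphi'^2\ge2r\sqrt{(r-r_e)(r_e-2m)}\;\varphi'^2 .$$
Therefore
$$(\Delta\varphi)^2\le\int_0^{r_e/2}\frac{dm}{\sqrt{r_e-2m}}\int_{r_e}^\infty\frac{dr}{r\sqrt{r-r_e}}=\pi .$$

*Third interval: until $w=2\alpha^2\rho\le9/4$.* By (5),
$$|\dot\varphi|\le\sqrt w\le\tfrac65(w-1)\le-\tfrac{12}5\dot n .$$
Since $0<n\le1$, this gives $\Delta\varphi\le2.4$.

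*Fourth interval: the remainder $(r_4,\infty)$.* Here $2m\ge r_e\ge ry$, so Lemma 4 applies. Put $\lambda=\int_{r_4}^rA\,dr$, so that $d\lambda=S\,d\tau$. Then
$$\frac{dS^2}{d\lambda}=2\kappa nAr\ge A(r-r_e)\ge\lambda,\qquad S^2\ge S(r_4)^2+\tfrac12\lambda^2 .$$
At $r_4$, Lemma 1 gives
$$\tfrac94-\dot\varphi^2\ge2\alpha^2r^2D^2+4W^2\ge4\sqrt2\,\alpha r|DW|.$$
So, at that point,
$$\dot\varphi+2\sqrt2\,\alpha^2DW\le\dot\varphi+0.511\big(\tfrac94-\dot\varphi^2\big)<1.64 .$$
Lemma 3 now gives $S\dot\varphi\le1.64\,S(r_4)$ on the whole interval. Thus
$$\Delta\varphi\le1.64\int_0^\infty\frac{S(r_4)\,d\lambda}{S(r_4)^2+\lambda^2/2}=\frac{1.64\,\pi}{\sqrt2}<3.65 .$$

Adding the four contributions, $\alpha<\sqrt2+3.52+\sqrt\pi+2.4+3.65<13$. ∎

**Proof of Theorem 3(b).** Suppose $r_h\ge\max(4,2\alpha)$. Then $y\le\alpha^2/r^2\le1/4$, and Lemma 4 holds on the whole exterior. It gives $\kappa\ge\sqrt{1-y}\ge k:=\sqrt3/2$. Since $\Psi(r_h)\le P_A(r_h)\le1/(2r_h^2)$, it also gives
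$$\int\dot H^2d\tau\le\ell^2,\qquad \ell=3^{-1/4}/r_h .$$
By (17), $\dot J\le SW^2V\le S/(4r_h^2)$. As $\dot S\ge kS$, it follows that $J\le S/(4kr_h^2)$.

Take $H_1=\sqrt2/r_h$, so that $E\le H_1^2/2$ everywhere. By Lemma 3 there is a last point at which $H=H_1$. During the next unit of $\tau$, $H$ rises by at most $\ell$, and $\dot H\le\ell$ at some $\tau_*$. Beyond $\tau_*$, Lemma 3 gives
$$\dot H\le\Big(\ell+\frac1{kH_1r_h^2}\Big)e^{-k(\tau-\tau_*)} .$$
Therefore
$$1=H(\infty)\le H_1+\ell+\frac\ell k+\frac1{k^2H_1r_h^2}<\frac{3.995}{r_h},$$
a contradiction. ∎

**Proof of Theorem 3(c).** For $\beta\ge1$ we have $\varepsilon_0(V)\ge V-1$. Hence
$$P\ge1-W^2-r^2+W^2H^2+U\ge H^2+U-r^2\ge1-r^2-\frac1{g^2r^2}.$$
Integrating from $1/g$ to $r$, and using $2m<r$, gives
$$1>2\alpha^2\Big(1-\frac{r^2}3-\frac2{gr}\Big).$$
The choice $r=(3/g)^{1/3}$ proves the claim. ∎

## 4. Conclusion

We have proved that regular monopoles and non-Abelian black holes exist at finite Higgs mass and finite Born-Infeld parameter. This settles the existence question raised in [10], for the unexpanded action. We have also proved that, at each $\beta$, the non-Abelian solutions lie in a bounded region of the $(\alpha,r_h)$ plane that does not depend on the Higgs mass.

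Let $\alpha_{\max}$ be the supremum of the couplings that admit a monopole. For $2\le\beta\le\infty$, Theorems 2 and 3 give
$$\frac1{\sqrt2}\le\alpha_{\max}\le13,\qquad \alpha_{\max}\big|_{g=0}\ge1.15,\qquad \alpha_{\max}=\frac1{\sqrt2}+O(g^{-2/3})\quad(g\to\infty).$$
Thus monopoles exist for every Higgs mass if and only if $\alpha^2\le1/2$.

The constants $1.15$, $13$ and $4$ have not been optimized, and $13$ is far above the numerical EYMH value $1.403$. We have not shown that the admissible couplings form an interval at fixed $g$, nor that the solutions are unique or dynamically stable. These questions, and the extension to dyons, are left for future work.

## References

1. K. Lee, V. P. Nair and E. J. Weinberg, Phys. Rev. D 45 (1992) 2751.
2. M. E. Ortiz, Phys. Rev. D 45 (1992) R2586.
3. P. Breitenlohner, P. Forgács and D. Maison, Nucl. Phys. B 383 (1992) 357.
4. P. C. Aichelburg and P. Bizoń, Phys. Rev. D 48 (1993) 607.
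5. P. Breitenlohner, P. Forgács and D. Maison, Nucl. Phys. B 442 (1995) 126, gr-qc/9412039.
6. A. Lue and E. J. Weinberg, Phys. Rev. D 60 (1999) 084025, hep-th/9905223.
7. T. A. Oliynyk, Ann. Henri Poincaré 7 (2006) 199, arXiv:0810.3735.
8. P. van Nieuwenhuizen, D. Wilkinson and M. J. Perry, Phys. Rev. D 13 (1976) 778.
9. N. Grandi, E. F. Moreno and F. A. Schaposnik, Phys. Rev. D 59 (1999) 125014, hep-th/9901073.
10. P. K. Tripathy, Phys. Lett. B 458 (1999) 252, hep-th/9904186.
11. A. A. Tseytlin, Nucl. Phys. B 501 (1997) 41, hep-th/9701125.
12. P. K. Tripathy and F. A. Schaposnik, Phys. Lett. B 472 (2000) 89, hep-th/9911065.
13. V. V. Dyadichev and D. V. Gal'tsov, Nucl. Phys. B 590 (2000) 504, hep-th/0006242.
14. V. V. Dyadichev and D. V. Gal'tsov, *Monopoles in NBI-Higgs theory and Born-Infeld collapse*, hep-th/0202177.
15. P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. 163 (1994) 141.
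16. A. D. Ioffe, SIAM J. Control Optim. 15 (1977) 521.
17. K. Lee, V. P. Nair and E. J. Weinberg, Phys. Rev. Lett. 68 (1992) 1100.
18. M. K. Prasad and C. M. Sommerfield, Phys. Rev. Lett. 35 (1975) 760.
19. J. D. Bekenstein, Phys. Rev. D 51 (1995) R6608.
20. D. Núñez, H. Quevedo and D. Sudarsky, Phys. Rev. Lett. 76 (1996) 571.
21. A. Nicolis, *On super-Planckian fields at sub-Planckian energies*, JHEP 07 (2008) 023.
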